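\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{{\bf y}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Gk}{{\mathcal G}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\hrw}{h_{\rm RW}}
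\newcommand{\Dh}{\dim_H}

\begin{document}

\title[Random IFS with singular errors]
{Absolute continuity and dimension for random iterated function systems with singular errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\{x\mapsto d_i+\lam_iYx\}_{i=1}^m$ on the line, driven by an ergodic process of entropy $h$, with i.i.d.\ errors $\by=(y_1,y_2,\ldots)$ distributed as $Y$ and Lyapunov exponent $\chi<0$. Peres, Simon and Solomyak proved that if $\log Y$ has a bounded density and the system is non-degenerate, then the conditional measure $\nu_\by$ almost surely has dimension $\min\{1,h/|\chi|\}$, and is absolutely continuous when $h>|\chi|$. We remove the density assumption. The dimension formula holds for every non-atomic error distribution, and this condition is optimal. Absolute continuity holds if, in addition, the distribution is not concentrated on a set of Hausdorff dimension zero. Both results extend to degenerate systems and to distributions having some atoms, with the random walk entropy in place of $h$. Non-atomicity alone does not give absolute continuity: a Baire generic error distribution produces singular random Bernoulli convolutions.
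\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Consider finitely many maps $f_i(x)=d_i+\lam_ix$ of the real line, composed in the order prescribed by a stationary ergodic process of entropy $h$. When the Lyapunov exponent $\chi$ is negative, the points $f_{i_1}\circ\cdots\circ f_{i_n}(0)$ converge almost surely, and the distribution of the limit has dimension at most $\min\{1,h/|\chi|\}$. One expects equality, and absolute continuity for $h>|\chi|$, unless there is an arithmetic obstruction such as the one found by Erd\H{o}s \cite{Er}. For contracting systems with exponential separation, the dimension formula is due to Hochman \cite{Ho} for Bernoulli processes and to Jordan and Rapaport \cite{JR} for ergodic ones. In the Bernoulli case the separation hypothesis was recently removed, with $h$ replaced by the random walk entropy \cite{OA,KK}.

Peres, Simon and Solomyak \cite{PSS} introduced a random version of the problem. The slope at step $n$ is multiplied by an error $y_n$, the errors being independent copies of a positive random variable $Y$, and one looks at the conditional distribution $\nu_\by$ of the limit given $\by=(y_1,y_2,\ldots)$. They proved both expected statements for a.e.\ $\by$, assuming that $\log Y$ has a bounded density. That assumption supplies the transversality estimate on which their proof rests. Later work on this model and its relatives \cite{BP,DSSS,BR,BKTZ} concerns the regularity of the density and interior points, and again takes the noise to be absolutely continuous. Random systems drawn from a finite list were treated in \cite{SSS}, for almost every value of the parameters.

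In this paper we ask how much randomness is needed. The natural guess is that any non-atomic distribution of errors will do. We show that this guess is right for the dimension and wrong for absolute continuity. We also show that absolute continuity does hold for all non-atomic errors of positive Hausdorff dimension, however small that dimension is. We say that a distribution has {\em positive dimension} if it is not concentrated on a Borel set of Hausdorff dimension zero.

Two examples illustrate the results. The first is the perturbation of a problem of Sinai considered in \cite{PSS}. It can now be solved when, for instance, $\log Y$ has a Cantor distribution.

\begin{prop}\label{prop-ex1}
Let $a\in(0,1)$, and let $Y>0$ be non-atomic with $\E[\log Y]=0$. Let $\nu^a_\by$ be the distribution of $\sum_{n\ge0}\prod_{k=1}^n(1\pm a)y_k$, where the signs are independent and fair. Then for a.e.\ $\by$:

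{\bf (a)} $\nu^a_\by$ is absolutely continuous, if $a<\sqrt3/2$ and the distribution of $Y$ has positive dimension;

{\bf (b)} $\Dh(\nu^a_\by)=\min\{1,\,2\log2/\log\frac1{1-a^2}\}$.
\end{prop}

The second example is the {\em random Bernoulli convolution}. This is the distribution, for fixed $\by$, of
\begin{equation}\label{eq-rbc}
\sum_{n\ge0}J_n\,y_1\cdots y_n,
\end{equation}
where the $J_n\in\{0,1\}$ are independent fair coins.

\begin{prop}\label{prop-ex2}
Let $Y>0$ be non-atomic with $-\log2<\E[\log Y]<0$, and let $\nu_\by$ be the random Bernoulli convolution.

{\bf (a)} $\Dh(\nu_\by)=1$ for a.e.\ $\by$.

{\bf (b)} If the distribution of $Y$ has positive dimension, then $\nu_\by$ is absolutely continuous for a.e.\ $\by$.

{\bf (c)} Every non-degenerate interval in $(\frac12,1)$ carries a non-atomic distribution of $Y$ for which $\nu_\by$ is singular for a.e.\ $\by$.
\end{prop}

The proofs use neither transversality nor separation. Two cylinders overlap exactly when two measures, determined by the later errors, fail to be mutually singular after a translation determined by the earlier errors. Without overlaps the dimension is $h/|\chi|$. If overlaps occur, then they occur for uncountably many translations. This produces a part of the measure that is almost invariant under arbitrarily small translations, which forces dimension one. (Gaining dimension from translations that do not make a measure singular is an idea familiar from Host's work \cite{Host}.) For absolute continuity we show that a singular measure cannot overlap a fixed measure for a set of translations that is charged by a measure with Fourier decay. The decay comes from Bourgain's theorem on multiplicative convolutions \cite{Bo}, which is the only deep result that we use.

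\section{Statement of results}

Let $Y$ have distribution $\eta$ on $(0,\infty)$, and put $\eta_\infty=\eta^\Nat$. Fix $d_1,\ldots,d_m\in\R$ and $\lam_1,\ldots,\lam_m>0$. Let $\mu$ be an ergodic probability measure for the left shift $\sig$ on $\Sigma=\{1,\ldots,m\}^\Nat$, with entropy $h(\mu)$. Our standing assumption is
\begin{equation}\label{contract}
\E|\log Y|<\infty,\qquad \chi:=\E[\log Y]+\int_\Sigma\log\lam_{i_1}\,d\mu(\bi)<0.
\end{equation}
Write $y_{1\ldots n}=y_1\cdots y_n$ and $\lam_u=\lam_{u_1}\cdots\lam_{u_n}$ for a word $u=u_1\ldots u_n$; empty products equal one. The composition of the maps $x\mapsto d_{u_k}+\lam_{u_k}y_kx$, with $k=1$ outermost, is
\[
f_{u,\by}(x)=d_u(\by)+\lam_u\,y_{1\ldots n}\,x,\qquad
d_u(\by):=\sum_{k=0}^{n-1}d_{u_{k+1}}\lam_{u_1\ldots u_k}\,y_{1\ldots k}.
\]
Note that $d_u(\by)$ depends only on $y_1,\ldots,y_{n-1}$. By (\ref{contract}) and the ergodic theorem, the limit $\Pi_\by(\bi)=\lim_n d_{i_1\ldots i_n}(\by)$ exists for $\mu\times\eta_\infty$ a.e.\ $(\bi,\by)$. We study the measures
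\[
\nu_\by:=(\Pi_\by)_*\mu .
\]

Different words may define the same map, and the entropy should take this into account. Let $h_n$ be the Shannon entropy of the random map $f_{i_1\ldots i_n,\by}$, computed for $\bi$ distributed according to $\mu$ and then averaged over $\by$. The sequence $h_n$ is subadditive, and the {\em random walk entropy} is
\[
\hrw:=\lim_{n\to\infty}h_n/n=\inf_n h_n/n\le h(\mu).
\]
Lebesgue measure is denoted by $\Leb$.

\begin{theorem}\label{main}
Assume (\ref{contract}).

{\bf (a)} If $\eta$ has positive dimension and $\hrw>|\chi|$, then $\nu_\by\ll\Leb$ for $\eta_\infty$ a.e.\ $\by$.

{\bf (b)} If $\eta$ is not purely atomic, then for $\eta_\infty$ a.e.\ $\by$,
\[
\lim_{r\to0}\frac{\log\nu_\by[x-r,x+r]}{\log r}=\min\Big\{1,\frac{\hrw}{|\chi|}\Big\}
\quad\mbox{for $\nu_\by$ a.e.\ }x .
\]
In particular, $\Dh(\nu_\by)=\min\{1,\hrw/|\chi|\}$.
\end{theorem}

No condition is imposed on the maps. In \cite{PSS} it is assumed that either
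\begin{equation}\label{cond1}
d_i\ne d_j\ \ \mbox{for all } i\ne j,
\end{equation}
or
\begin{equation}\label{cond2}
d_1=\cdots=d_m=1\ \ \mbox{and}\ \ \lam_i\ne\lam_j\ \ \mbox{for all } i\ne j.
\end{equation}

\begin{prop}\label{prop-ent}
{\bf (a)} If $\eta$ is non-atomic and (\ref{cond1}) or (\ref{cond2}) holds, then $\hrw=h(\mu)$.

{\bf (b)} If $\eta$ has an atom and $\E|\log Y|<\infty$, then there are a system satisfying (\ref{contract}) and (\ref{cond1}), and a Bernoulli measure $\mu$, such that $\Dh(\nu_\by)<h(\mu)/|\chi|<1$ for a.e.\ $\by$.
\end{prop}

So the dimension formula of \cite[Theorem 2.1]{PSS} holds for all systems considered there if and only if $\eta$ is non-atomic.

\subsection{Non-atomic errors with singular measures}

The hypothesis in \cite{PSS} can be written as $\Prob(\log Y\in I)\le C|I|$ for all intervals $I$. By Theorem~\ref{main}(a), a bound $C|I|^s$ with any $s>0$ is enough. The next theorem shows that non-atomicity is not enough, even in a fairly strong quantitative form.

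\begin{theorem}\label{th-sing}
Let $\nu_\by$ be the random Bernoulli convolution (\ref{eq-rbc}), and let $S(\by)$ be its support.

{\bf (a)} Let $0<a<b<1$. In the space of probability measures on $[a,b]$, with the weak topology, there is a dense $G_\delta$ set of non-atomic $\eta$ for which $\nu_\by\perp\Leb$ for $\eta_\infty$ a.e.\ $\by$.

{\bf (b)} Let $0<c<\frac12$ and $\eps>0$. There is $Y>0$ with $-\eps<\E[\log Y]<0$ and
\begin{equation}\label{eq-mod}
\Prob(\log Y\in I)\le\exp\big(-\log^c(1/|I|)\big)\quad\mbox{for all sufficiently short intervals } I,
\end{equation}
such that $\Leb(S(\by))=0$ for a.e.\ $\by$.
\end{theorem}

We do not know what happens under (\ref{eq-mod}) when $\frac12\le c<1$.

\subsection{Homogeneous case: random sets}

Let $\lam_i=1$ for all $i$, and assume (\ref{contract}) and (\ref{cond1}). For a non-empty closed $\sig$-invariant set $\Gam\subset\Sigma$ with topological entropy $h_{\rm top}(\Gam)$, put $S_\Gam(\by)=\Pi_\by(\Gam)$.

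\begin{cor}\label{cor-set}
Suppose that $\eta$ is non-atomic. Then for a.e.\ $\by$:

{\bf (a)} $\Leb(S_\Gam(\by))>0$, if $\eta$ has positive dimension and $h_{\rm top}(\Gam)>|\chi|$;

{\bf (b)} $\Dh(S_\Gam(\by))=\min\{1,h_{\rm top}(\Gam)/|\chi|\}$.
\end{cor}

Propositions~\ref{prop-ex1} and \ref{prop-ex2} are special cases of Theorem~\ref{main}, Proposition~\ref{prop-ent}(a) and Theorem~\ref{th-sing}(a).

Section 3 sets up the conditional measures used throughout and reduces Theorem~\ref{main}(a) to a statement about overlaps, which is proved in Section 4. Theorem~\ref{main}(b) is proved in Section 5, and the remaining results in Section 6. Section 7 lists some questions that we leave open.

\section{Preliminaries and the proof of Theorem~\ref{main}(a)}

{\em Notation.} We write $\|\alpha\|$ for the total variation norm of a measure $\alpha$, and $\alpha^t$ for its image under $z\mapsto z+t$. The largest measure below both $\alpha$ and $\beta$ is $\alpha\wedge\beta$, so that $\alpha\perp\beta$ means $\alpha\wedge\beta=0$. The cylinder of a word $u$ is $[u]$. It is convenient to use the half-open intervals $B(z,r)=[z-r,z+r)$. We use freely the standard relations between local dimensions and Hausdorff and packing dimensions \cite[Chapter 10]{Fa}, and the following well-known facts.

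\begin{lemma}\label{lem-line}
Let $\alpha,\beta$ be finite Borel measures on $\R$.

{\bf (i)} For $t>0$, the set of points interior to some bounded interval $I$ with $\beta(I)>t\alpha(I)$ has $\alpha$-measure at most $2\|\beta\|/t$.

{\bf (ii)} If $\alpha\le\beta$, then $\lim_{r\to0}\alpha(B(z,r))/\beta(B(z,r))=\frac{d\alpha}{d\beta}(z)>0$ for $\alpha$ a.e.\ $z$.

{\bf (iii)} For $r>0$ and $b\ge1$ we have $\int\alpha(B(z,br))/\alpha(B(z,r))\,d\alpha(z)\le5b\|\alpha\|$.
\end{lemma}

\begin{proof}
A compact subset of the set in (i) is covered by finitely many such intervals, and a minimal subcover contains no point more than twice. This gives (i), and (ii) follows from (i) by the usual approximation of the density by continuous functions. For (iii), let $I_l=[lr,(l+1)r)$. If $z\in I_l$, then $B(z,r)\supset I_l$, while $B(z,br)$ is covered by the $I_k$ with $|k-l|\le\lceil b\rceil$. Summing over $l$ bounds the integral by $(2\lceil b\rceil+1)\|\alpha\|$.
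\end{proof}

Extend both sequences $\bi$ and $\by$ to stationary two-sided sequences, independent of each other. Let $\Prob$ be their joint distribution, $\om$ a point of the resulting space, and $T$ the shift. Then $T$ is ergodic, being the product of an ergodic system and a Bernoulli system. Put
\[
Z=\Pi_\by(\bi),\qquad F_n=f_{i_1\ldots i_n,\by},\qquad \Lam_n=\lam_{i_1\ldots i_n}y_{1\ldots n},
\]
so that $Z=F_n(Z\circ T^n)$ and $n^{-1}\log\Lam_n\to\chi$ a.s. Let $\Gk_n$ be the $\sig$-algebra generated by the symbols $i_k$, $k\le n$, and all the errors. Write $\Gk=\Gk_0$.

Let $\mu^-$ be the conditional distribution of $(i_1,i_2,\ldots)$ given the past $(i_k)_{k\le0}$, and define
\[
\kappa=(\Pi_\by)_*\mu^-,\qquad \kappa_u=(\Pi_\by)_*(\mu^-|_{[u]}).
\]
Thus $\kappa$ is the conditional distribution of $Z$ given $\Gk$, and $\nu_\by$ is the average of $\kappa$ over the past. Put $p=\mu^-[i_1]$; then $\E[-\log p]=h(\mu)$. Computing the conditional distribution of $Z$ given $\Gk_1$ in two ways, we get
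\begin{equation}\label{eq-self}
\kappa_{i_1}=p\cdot(F_1)_*(\kappa\circ T)\quad\mbox{a.s.}
\end{equation}
Define
\[
\phi(r,\om)=\log\kappa(B(Z,r)),\qquad w_r(\om)=\frac{\kappa_{i_1}(B(Z,r))}{\kappa(B(Z,r))}.
\]
By (\ref{eq-self}), almost surely, for all $r>0$,
\begin{equation}\label{eq-basic}
\phi(r,\om)=\phi(r/\Lam_1(\om),T\om)+\log p(\om)-\log w_r(\om).
\end{equation}
By Lemma~\ref{lem-line}(ii), as $r\to0$ the ratio $w_r$ converges a.s.\ to $w=\frac{d\kappa_{i_1}}{d\kappa}(Z)>0$. This is the conditional probability of the symbol $i_1$ given $Z$ and $\Gk$. Lemma~\ref{lem-line}(i), applied to each $\kappa_i$, gives $\Prob(\inf_rw_r<\eps)\le2m\eps$. Hence
\begin{equation}\label{eq-max}
\E\big[\sup_{r>0}|\log w_r|\big]<\infty .
\end{equation}
With $H$ denoting Shannon entropy, we set
\[
h_0:=\E[-\log w]=H(i_1\mid Z,\Gk)\le h(\mu).
\]
The next lemma and its proof are a version of the argument of Feng and Hu \cite{FH}.

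\begin{lemma}\label{lem-FH}
Almost surely, $\liminf_{r\to0}\phi(r,\om)/\log r\ge(h(\mu)-h_0)/|\chi|$. In particular,
\begin{equation}\label{eq-le}
h(\mu)-h_0\le|\chi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_n=\log p-\log w_{\Lam_n}$. Iterating (\ref{eq-basic}) and using $\phi\le0$, we obtain
\[
\phi(\Lam_n(\om),\om)\le\sum_{k=0}^{n-1}g_{n-k}(T^k\om).
\]
We have $g_n\to g:=\log p-\log w$ a.s., and $\sup_n|g_n|$ is integrable by (\ref{eq-max}). Maker's ergodic theorem \cite{Mk} states that under these two conditions $n^{-1}\sum_{k<n}g_{n-k}\circ T^k\to\E g$ a.s. Here $\E g=h_0-h(\mu)$. Given a small $r$, let $n$ be the largest integer with $\Lam_n\ge r$. Then $n\sim|\log r|/|\chi|$ and $\phi(r,\om)\le\phi(\Lam_n,\om)$, which proves the first claim. The second follows because the local dimension of a measure on $\R$ is almost everywhere at most one.
\end{proof}

Let $\Ak$ be the set of atoms of $\eta$.

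\begin{definition}\label{def-triv}
{\em We say that the {\em overlaps are trivial} if for every $n\ge1$ and all words $u,v$ of length $n$ we have $\kappa_u\perp\kappa_v$ almost surely on the event
\[
O_{u,v}:=\{y_n\notin\Ak,\ d_u(\by)\ne d_v(\by)\}.
\]}
\end{definition}

\begin{lemma}\label{lem-triv}
If $\eta(\Ak)<1$ and the overlaps are trivial, then $h(\mu)-h_0\ge\hrw$.
\end{lemma}

\begin{proof}
Given $Z$ and $\Gk$, the conditional probability of $i_1\ldots i_k=u$ is $\frac{d\kappa_u}{d\kappa}(Z)$. So, when $y_k\notin\Ak$, all words $u$ of length $k$ with positive conditional probability have the same value of $d_u(\by)$.

Fix $n$. Let $k$ be the last index in $\{1,\ldots,n\}$ with $y_k\notin\Ak$, and let $k=0$ if there is none. This index is $\Gk$-measurable, and $\E[n-k]\le\sum_{l\ge1}\eta(\Ak)^l<\infty$. Given $\by$, the map $F_n$ is determined by $d_{i_1\ldots i_k}(\by)$, by $\lam_{i_1\ldots i_k}$, which takes at most $(n+1)^m$ values, and by $i_{k+1},\ldots,i_n$. Therefore
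\[
H(F_n\mid Z,\Gk)\le m\log(n+1)+\E[n-k]\log m=o(n).
\]
Given $\Gk_l$, the variables $Z$ and $Z\circ T^l$ determine each other. By stationarity, $H(i_{l+1}\mid Z,\Gk_l)=h_0$ for all $l\ge0$. The chain rule now gives
\begin{align*}
nh_0=H(i_1\ldots i_n\mid Z,\Gk)&\le H(F_n\mid Z,\Gk)+H(i_1\ldots i_n\mid F_n,\by)\\
&=o(n)+H(i_1\ldots i_n)-h_n .
\end{align*}
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{prop}\label{prop-key}
If $\eta$ has positive dimension and $\kappa\perp\Leb$ almost surely, then the overlaps are trivial.
\end{prop}

The proof occupies the next section. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The absolutely continuous part of a measure on $\R$ is its restriction to the set of points of finite upper density \cite[2.12]{Mat}. By (\ref{eq-basic}) and the convergence $w_r\to w>0$, the event
\[
\big\{\limsup_{r\to0}\,r^{-1}\kappa(B(Z,r))<\infty\big\}
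\]
is $T$-invariant up to a null set. By ergodicity, either $\kappa\ll\Leb$ a.s.\ or $\kappa\perp\Leb$ a.s. A measure of positive dimension is not purely atomic. So in the second case Proposition~\ref{prop-key}, Lemma~\ref{lem-triv} and (\ref{eq-le}) give $\hrw\le h(\mu)-h_0\le|\chi|$, contrary to the hypothesis. Hence $\kappa\ll\Leb$ a.s., and averaging over the past shows that $\nu_\by\ll\Leb$ for a.e.\ $\by$.
\end{proof}

\section{Translation lemma and the proof of Proposition~\ref{prop-key}}

We start with an observation that is used in both parts of Theorem~\ref{main}. For a word $u$ of length $n$, let $\beta_u$ be the image of $\mu^-|_{[u]}$ under $\bi\mapsto\lam_u\Pi_{\sig^n\by}(\sig^n\bi)$. This measure depends only on $(i_k)_{k\le0}$ and $(y_k)_{k>n}$, and $\kappa_u$ is its image under $z\mapsto d_u(\by)+y_{1\ldots n}z$. Consequently, for words $u,v$ of length $n$,
\begin{equation}\label{eq-trans}
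\kappa_u\perp\kappa_v\iff\beta_u\perp\beta_v^{\,t},\qquad\mbox{where }\ t=t_{u,v}:=\frac{d_v(\by)-d_u(\by)}{y_{1\ldots n}} .
\end{equation}
The translation $t_{u,v}$ depends only on $y_1,\ldots,y_n$, so it is independent of $(\beta_u,\beta_v)$.

Write $\widehat\tau(\xi)=\int e^{2\pi i\xi t}\,d\tau(t)$. A probability measure $\tau$ is {\em Rajchman} if $\widehat\tau(\xi)\to0$ as $|\xi|\to\infty$. Statements like the following one belong to the harmonic analysis of quasi-invariant measures, see \cite{HMP}. We give a direct proof.

\begin{lemma}\label{lem-raj}
Let $\alpha,\beta$ be finite measures on $\R$ with $\beta\perp\Leb$, and let $\tau$ be Rajchman. Then $\alpha\perp\beta^t$ for $\tau$ a.e.\ $t$.
\end{lemma}

\begin{proof}
Since $\beta$ is a countable sum of measures carried by compact null sets, we may assume that it is carried by one such set $C$. Let $\psi_r$ be the uniform probability density on $[-r,r]$, and put $f=(\alpha*\psi_r)^{1/2}$ and $g=(\beta*\psi_r)^{1/2}$. Then $\|f\|_2^2=\|\alpha\|$ and $\|g\|_2^2=\|\beta\|$. The function $(\alpha\wedge\beta^t)*\psi_r$ is at most $\min\{f(z)^2,g(z-t)^2\}\le f(z)g(z-t)$. Integrating in $z$ and $t$, we get
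\[
\int\|\alpha\wedge\beta^t\|\,d\tau(t)\le\int f\cdot(g*\tau)\,dz\le\|\alpha\|^{1/2}\|g*\tau\|_2 .
\]
By Plancherel's theorem, for any $R>0$,
\[
\|g*\tau\|_2^2\le2R\|g\|_1^2+\|\beta\|\sup_{|\xi|>R}|\widehat\tau(\xi)|^2 .
\]
By the Cauchy--Schwarz inequality, $\|g\|_1^2\le\|\beta\|\,\Leb(C+[-r,r])$, which tends to zero with $r$. Let $r\to0$ and then $R\to\infty$.
\end{proof}

We need the following consequence of Bourgain's theorem \cite{Bo}. See also \cite{OSS}, where that theorem is restated and the optimal range of $q$ is found.

\begin{theorem}[Bourgain]\label{th-Bo}
For every $s>0$ there is $q\in\Nat$ with the following property. Let $\rho$ be a compactly supported probability measure on $\R$ such that, for some $C$,
\begin{equation}\label{eq-frost}
\rho(I)\le C|I|^s\quad\mbox{for all intervals } I.
\end{equation}
Then the product of $q$ independent random variables with distribution $\rho$ has a Rajchman distribution.
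\end{theorem}

\begin{lemma}\label{lem-poly}
Let $s,q,\rho$ be as in Theorem~\ref{th-Bo}, and let $x_1,\ldots,x_q$ be independent with distribution $\rho$. Let $t(x_1,\ldots,x_q)$ be a real polynomial, affine in each variable, in which $x_1\cdots x_q$ has coefficient $c\ne0$. Then $t(x_1,\ldots,x_q)$ has a Rajchman distribution.
\end{lemma}

\begin{proof}
Let $x_l'$ be independent copies of the $x_l$. By the Cauchy--Schwarz inequality,
\[
\big|\E e^{2\pi i\xi t}\big|^2\le\E e^{2\pi i\xi\,[t(x_1,x_2,\ldots,x_q)-t(x_1',x_2,\ldots,x_q)]}.
\]
The bracket equals $(x_1-x_1')\,\partial t/\partial x_1$. Repeating the step in the other variables gives
\[
\big|\E e^{2\pi i\xi t}\big|^{2^q}\le\E e^{2\pi i\xi c\,(x_1-x_1')\cdots(x_q-x_q')}.
\]
The distribution of $x_l-x_l'$ also satisfies (\ref{eq-frost}), so Theorem~\ref{th-Bo} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
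Since $\eta$ has positive dimension, its lower local dimension is positive on a set of positive measure. Hence there are $s>0$ and a compact set $K\subset(0,\infty)$ with $\eta(K)>0$ such that $\eta|_K$ satisfies (\ref{eq-frost}). Let $\rho$ be the distribution of $1/Y$ conditioned on $Y\in K$. It also satisfies (\ref{eq-frost}), with another constant. Let $q$ be given by Theorem~\ref{th-Bo}.

Fix words $u,v$ of length $n$. Almost surely there are indices $n<k_1<\cdots<k_q$ with $y_{k_1},\ldots,y_{k_q}\in K$. Moreover, $\kappa_u$ is the sum of the $\kappa_{u'}$ over the extensions $u'$ of $u$ of any given length, and likewise for $v$. It is therefore enough to fix $n<k_1<\cdots<k_q=N$ and extensions $u',v'$ of $u,v$ of length $N$, and to prove that
\begin{equation}\label{eq-goal}
\kappa_{u'}\perp\kappa_{v'}\quad\mbox{a.s.\ on }\ O_{u,v}\cap\{y_{k_1},\ldots,y_{k_q}\in K\}.
\end{equation}

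Write $d_{v'}(\by)-d_{u'}(\by)=\sum_{k<N}c_k\,y_{1\ldots k}$ with constants $c_k$. Then
\[
t_{u',v'}=\sum_{k=0}^{N-1}\frac{c_k}{y_{k+1}\cdots y_N}
\]
is affine in each of the variables $x_l=1/y_{k_l}$. The coefficient of $x_1\cdots x_q$ is a positive multiple of
\[
\sum_{k<k_1}c_k\,y_{1\ldots k}=d_v(\by)-d_u(\by)+y_nQ,
\]
where neither $d_v(\by)-d_u(\by)$ nor $Q$ depends on $y_n$. If $d_u(\by)\ne d_v(\by)$, this vanishes for at most one value of $y_n$. So the coefficient is almost surely non-zero on $O_{u,v}$.

Now condition on $(i_k)_{k\le0}$ and on all errors other than $y_{k_1},\ldots,y_{k_q}$. This determines whether $O_{u,v}$ occurs, and it fixes the polynomial and the measures $\beta_{u'},\beta_{v'}$. The measure $\beta_{v'}$ is a.s.\ singular, being an affine image of $\kappa_{v'}\le\kappa$. Given also that $y_{k_1},\ldots,y_{k_q}\in K$, the $x_l$ are independent with distribution $\rho$. On $O_{u,v}$, the conditional distribution of $t_{u',v'}$ is then Rajchman by Lemma~\ref{lem-poly}. Lemma~\ref{lem-raj} and (\ref{eq-trans}) give (\ref{eq-goal}).
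\end{proof}

\section{Proof of Theorem~\ref{main}(b)}

{\sc Estimate from below.} The main step is the following proposition.

\begin{prop}\label{prop-flat}
If the overlaps are not trivial, then $h(\mu)-h_0=|\chi|$.
\end{prop}

\begin{proof}
{\em Step 1: an almost invariant submeasure.} Choose words $u,v$ of length $n$ such that $\kappa_u\not\perp\kappa_v$ on a subset of $O_{u,v}$ of positive probability. On $O_{u,v}$ the translation $t_{u,v}$ is the quotient of a non-zero function of $y_1,\ldots,y_{n-1}$ by $y_n\notin\Ak$. So the image of $\Prob|_{O_{u,v}}$ under $t_{u,v}$ is non-atomic. By (\ref{eq-trans}), independence and Fubini's theorem, this image gives positive mass to the deterministic set
\[
\Tk=\{t\in\R:\ \Prob(\beta_u\not\perp\beta_v^{\,t})>0\}.
\]
Hence $\Tk$ is uncountable.

For $t\in\Tk$ consider the random measure $\gam_t=\beta_v\wedge\beta_u^{-t}$. It is non-zero with positive probability, and it satisfies $\gam_t\le\beta_v$ and $\gam_t^{\,t}\le\beta_u$. The random measures dominated by $\beta_v$, with the distance $\E\|\gam-\gam'\|$, form a separable metric space. Indeed, taking densities embeds them isometrically in $L^1$ of the finite measure $d\Prob(\om)\,d\beta_v(z)$. The same holds for $\beta_u$. Thus the triples $(t,\gam_t,\gam_t^{\,t})$, $t\in\Tk$, form an uncountable subset of a separable metric space, and one of them is not isolated. This gives $t\in\Tk$ and $t_j\in\Tk\setminus\{t\}$ with
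\[
t_j\to t,\qquad\E\|\gam_{t_j}-\gam_t\|\to0,\qquad\E\|\gam_{t_j}^{\,t_j}-\gam_t^{\,t}\|\to0 .
\]
Put $\gam=\gam_t$ and $s_j=|t_j-t|>0$. Then
\[
\|\gam^{s_j}-\gam\|=\|\gam^{t_j}-\gam^t\|\le\|\gam-\gam_{t_j}\|+\|\gam_{t_j}^{\,t_j}-\gam^t\| .
\]
Passing to a subsequence, we may assume that
\begin{equation}\label{eq-inv}
s_j\le2^{-j},\qquad\E\|\gam^{s_j}-\gam\|\le2^{-j}.
\end{equation}
It is important that the numbers $s_j$ are not random.

\smallskip

{\em Step 2: flat points.} Let $r_j=js_j$, so that $r_j\to0$. Call $z$ a {\em flat point} of a measure $\alpha$ if
\[
\lim_{j\to\infty}\frac{\alpha(B(z,br_j))}{\alpha(B(z,r_j))}=b\quad\mbox{for every }b>0.
\]
This notion is preserved by increasing affine maps. By Lemma~\ref{lem-line}(ii), if $\alpha\le\beta$, then $\alpha$ a.e.\ flat point of $\alpha$ is a flat point of $\beta$.

We claim that almost surely $\gam$ a.e.\ point is flat for $\gam$. Let
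\[
\theta_j=\sum_{|k|\le j^2}|\gam^{ks_j}-\gam| .
\]
By (\ref{eq-inv}) and the triangle inequality, $\E\|\theta_j\|\le2j^42^{-j}$, so $\sum_j\|\theta_j\|<\infty$ a.s. By Lemma~\ref{lem-line}(i) and the Borel--Cantelli lemma, for $\gam$ a.e.\ $z$ and all large $j$ the interval $I_j=B(z,s_j/2)$ satisfies $\theta_j(I_j)\le\gam(I_j)$. Also $\gam(I_j)>0$ for $\gam$ a.e.\ $z$. For an integer $0\le l\le j^2$, the interval $B(z,(l+\frac12)s_j)$ is the disjoint union of the $I_j+ks_j$ with $|k|\le l$. Therefore
\[
\big|\gam\big(B(z,(l+\tfrac12)s_j)\big)-(2l+1)\gam(I_j)\big|\le\theta_j(I_j)\le\gam(I_j).
\]
For fixed $b>0$ it follows that $\gam(B(z,br_j))=(2bj+O(1))\gam(I_j)$, and the claim is proved.

Recall that $\gam\le\beta_v$, that $\kappa_v$ is an increasing affine image of $\beta_v$, and that $\kappa_v\le\kappa$. Hence, whenever $\gam\ne0$, the measure $\kappa$ almost surely gives positive mass to its flat points. So the event
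\[
E=\{Z\mbox{ is a flat point of }\kappa\}
\]
has positive probability. By (\ref{eq-basic}) and $w_r\to w>0$, almost surely, for every $b>0$,
\[
\phi(br_j,\om)-\phi(r_j,\om)=\phi(br_j/\Lam_1,T\om)-\phi(r_j/\Lam_1,T\om)+o(1).
\]
Thus $E$ is $T$-invariant up to a null set, and $\Prob(E)=1$.

\smallskip

{\em Step 3: the entropy identity.} Put $\Delta_j(\om)=\phi(r_j/\Lam_1(\om),T\om)-\phi(r_j,T\om)$. By (\ref{eq-basic}),
\begin{equation}\label{eq-cob}
\phi(r_j,\om)-\phi(r_j,T\om)=\Delta_j+\log p-\log w_{r_j}.
\end{equation}
Since $T\om\in E$ a.s., we have $\Delta_j\to-\log\Lam_1$ a.s. The variable $\Lam_1$ is $\Gk_1$-measurable, and $\kappa\circ T$ is the conditional distribution of $Z\circ T$ given $\Gk_1$. So Lemma~\ref{lem-line}(iii), applied conditionally on $\Gk_1$, yields
\[
\E\exp\big(|\Delta_j|-|\log\Lam_1|\big)\le5 .
\]
Together with (\ref{eq-max}), this shows that the right-hand sides of (\ref{eq-cob}) are uniformly integrable.

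The left-hand side of (\ref{eq-cob}) is therefore an integrable function of the form $g-g\circ T$, with $g$ finite and measurable. Such a function has mean zero, because its ergodic averages $(g-g\circ T^k)/k$ tend to zero in probability. Taking expectations and letting $j\to\infty$, we obtain
\[
0=\E[-\log\Lam_1+\log p-\log w]=|\chi|-h(\mu)+h_0 .\qedhere
\]
\end{proof}

Suppose that $\eta$ is not purely atomic, and let $D=\min\{1,\hrw/|\chi|\}$. By Lemma~\ref{lem-triv} and Proposition~\ref{prop-flat}, we have $h(\mu)-h_0\ge D|\chi|$, whether the overlaps are trivial or not. By Lemma~\ref{lem-FH}, almost surely $\kappa$ vanishes on all Borel sets of Hausdorff dimension less than $D$. For a.e.\ $\by$ this holds for almost every past, and hence for the average $\nu_\by$. So the lower local dimension of $\nu_\by$ is at least $D$ almost everywhere.

\medskip

{\sc Estimate from above.} This is a standard covering argument, and it is valid for every $\eta$. Fix $n\ge1$ and $0<\eps<|\chi|$. For an affine map $g$ put $Q_\by(g)=\mu\{\bj:\ f_{j_1\ldots j_n,\by}=g\}$, and let $\psi=-\log Q_\by(F_n)$. Then $\E\psi=h_n$. By the ergodic theorem, almost surely, for all large $L$,
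\begin{equation}\label{eq-up}
\sum_{k<Ln}\psi(T^k\om)\le Ln(h_n+\eps),\qquad
\sup_{k\ge Ln}|Z-F_k(0)|\le e^{-Ln(|\chi|-\eps)} .
\end{equation}
Split the sum into residue classes modulo $n$. For some $a\in\{0,\ldots,n-1\}$, the maps $g_l=F_n(T^{a+ln}\om)$ satisfy
\[
\prod_{l<L}Q_{\sig^{a+ln}\by}(g_l)\ge e^{-L(h_n+\eps)} .
\]
For fixed $\by$ and $a$, at most $e^{L(h_n+\eps)}$ sequences of maps satisfy this inequality. Also $F_{a+Ln}=F_a\circ g_0\circ\cdots\circ g_{L-1}$. So, for fixed $\by$, the points $\Pi_\by(\bi)$ for which (\ref{eq-up}) holds are covered by $nm^ne^{L(h_n+\eps)}$ intervals of length $2e^{-Ln(|\chi|-\eps)}$.

It follows that for a.e.\ $\by$ the measure $\nu_\by$ is carried by a countable union of sets of upper box dimension at most $(h_n+\eps)/(n(|\chi|-\eps))$. This number bounds its upper local dimension almost everywhere. Letting $\eps\to0$ and $n\to\infty$ gives the bound $\hrw/|\chi|$. The bound $1$ holds for every measure on the line, and the theorem is proved. \qed

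\section{Proofs of other results}

\subsection{Proof of Proposition~\ref{prop-ent}}
(a) Let $u\ne v$ be words of the same length that first differ at position $k+1$. Under (\ref{cond1}), the monomial $y_{1\ldots k}$ has a non-zero coefficient in $f_{u,\by}(0)-f_{v,\by}(0)$. Under (\ref{cond2}), the monomial $y_{1\ldots(k+1)}$ has a non-zero coefficient in $f_{u,\by}(1)-f_{v,\by}(1)$. A non-zero polynomial in independent non-atomic random variables is almost surely non-zero. So distinct words a.s.\ define distinct maps, and $h_n=H(i_1\ldots i_n)$.

(b) Let $a$ be an atom of $\eta$. Take $m=3$, the uniform Bernoulli measure, and $\lam_i=\lam$ so small that $\lam a<1$ and $\chi<-\log3$. Let $(d_1,d_2,d_3)=(0,1,\lam a)$. When $y_1=a$, the words $12$ and $31$ define the same map. Hence $\hrw\le h_2/2<\log3$, and the estimate from above in Section 5 finishes the proof. \qed

\subsection{Proof of Theorem~\ref{th-sing}(a)}
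We use a random version of the argument of Erd\H{o}s \cite{Er}, followed by a category argument of the kind used in \cite{NPS}. Call a distribution on $[a,b]$ {\em arithmetic} if it is the distribution of $3^{-U}5^{-V}$, where $U,V$ are bounded integer-valued random variables with positive means.

Suppose that $\eta$ is arithmetic, and write $y_l=3^{-U_l}5^{-V_l}$ for $l\in\Z$. By the law of large numbers,
\[
U_n^*=\max_{k\le n}\Big(-\sum_{k<l\le n}U_l\Big)\ge0
\]
is a.s.\ finite, and so is the analogous quantity $V_n^*$. Put $K_n=3^{U_n^*}5^{V_n^*}$ and $\xi_n=K_n/y_{1\ldots n}\ge b^{-n}$. Then $\xi_ny_{1\ldots k}$ is an integer for $0\le k\le n$, so
\[
|\widehat\nu_\by(\xi_n)|=\prod_{k\ge0}|\cos(\pi\xi_ny_{1\ldots k})|=\prod_{k\ge1}|\cos(\pi K_ny_{n+1}\cdots y_{n+k})| .
\]
The numbers $K_ny_{n+1}\cdots y_{n+k}$ are rationals with odd denominators, and they decay geometrically in $k$. So the last product is positive. As $n$ varies, these products form a stationary ergodic sequence, whence $\limsup_n|\widehat\nu_\by(\xi_n)|>0$ a.s. Thus $\nu_\by$ is not absolutely continuous. A convergent infinite convolution of discrete measures is of pure type \cite{JW}, so $\nu_\by\perp\Leb$ a.s.

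Arithmetic distributions form a convex set. To prove that it is dense, it suffices to approximate the point mass at any $x\in(a,b)$. Since $\log3/\log5$ is irrational, there are numbers $3^{-u}5^{-v}$ arbitrarily close to $x$ with $u$ arbitrarily large and of either sign. Mix two of them so that $\E[U]\log3=\frac12\log(1/x)$. Then $\E[V]\log5$ is close to $\frac12\log(1/x)$ as well, so both means are positive.

All the measures $\nu_\by$ are carried by $J=[0,(1-b)^{-1}]$, and they depend continuously on $\by\in[a,b]^\Nat$. We have
\[
\|\nu_\by\wedge\Leb\|=\inf_g\Big(\int g\,d\nu_\by+\int_J(1-g)\,dx\Big),
\]
where $g$ ranges over the continuous functions $J\to[0,1]$. So this is a bounded upper semicontinuous function of $\by$. Hence $\eta\mapsto\int\|\nu_\by\wedge\Leb\|\,d\eta_\infty(\by)$ is upper semicontinuous. Its zero set is a $G_\delta$, and we have just shown that it is dense. The non-atomic measures also form a dense $G_\delta$ set, and Baire's theorem completes the proof. \qed

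\subsection{Proof of Theorem~\ref{th-sing}(b)}
We construct errors that are very close to rationals with small prime factors. The partial sums of (\ref{eq-rbc}) then lie near a lattice, and an occasional very small error exposes the gaps in that lattice.

\smallskip

{\em The construction.} Choose $\delta>0$ with $(1-\delta)/(2+7\delta)>c$. Let $P_1$ be sufficiently large, and put
\[
P_{j+1}=P_j^{2+7\delta},\qquad n_j=\lfloor P_j^{2+6\delta}\rfloor,\qquad M_j=\lceil\exp(P_j^{2+5\delta})\rceil,\qquad n_0=1 .
\]
Let $D_j$ be the product of the primes up to $P_j$. By Chebyshev's estimates, $D_j\le4^{P_j}$, and $D_j$ has at least $2^{P_j/(2\log P_j)}$ divisors. Since $n_{j-1}=o(P_j/\log P_j)$, the pigeonhole principle gives a set $\Dk_j$ of divisors of $D_j$ whose logarithms lie in an interval of length $4^{-n_{j-1}}$, with
\[
\#\Dk_j\ge\exp(P_j^{1-\delta}).
\]
Let $A_j$ and $A_j'$ be uniform on $\Dk_j$. Let $M$ equal $M_j$ with probability $j/n_j$ for each $j\ge1$, and let $M=1$ otherwise. Take all these variables independent, and define
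\[
Y=\frac1M\prod_{j\ge1}\frac{A_j}{A_j'} .
\]
The product converges and lies in $[\frac12,2]$, and its logarithm has mean zero. Also $0<\E[\log M]\le2\sum_jjP_j^{-\delta}<\eps$ when $P_1$ is large. Thus $-\eps<\E[\log Y]<0$.

The logarithms of distinct elements of $\Dk_j$ differ by at least $1/(2D_j)>e^{-2P_j}$. Suppose that $e^{-2P_{j+1}}<|I|\le e^{-2P_j}$. Conditioning on everything except $A_j$, we get
\[
\Prob(\log Y\in I)\le\exp(-P_j^{1-\delta})\le\exp(-(2P_{j+1})^c),
\]
which proves (\ref{eq-mod}).

\smallskip

{\em The support is a null set.} Build the errors $y_k$ from independent copies of these variables, marked by a superscript $(k)$. Fix a large $j$, and write $n=n_j$, $P=P_j$, $D=D_j$ and $W=\lceil P^{1+4\delta}\rceil$. Put
\[
R_k=\prod_{l\le j}A_l^{(k)}/A_l'^{(k)},\qquad\widetilde y_k=R_k/M^{(k)} .
\]
Then $|\log(y_k/\widetilde y_k)|\le2\cdot4^{-n}$, and so
\begin{equation}\label{eq-close}
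|\widetilde y_{1\ldots k}/y_{1\ldots k}-1|\le4n4^{-n}\le\tfrac12\quad\mbox{for }k\le n .
\end{equation}
Let $N$ be the first $k\ge1$ with $M^{(k)}=M_j$. Then $\Prob(N>n)\le e^{-j}$.

For $0\le k<k'\le n$, the exponent of a given prime in $R_{k+1}\cdots R_{k'}$ is a sum of at most $nj$ independent centered variables bounded by one. Only primes up to $P$ occur. By Hoeffding's inequality, all these exponents are at most $W$ in absolute value, outside an event of probability at most $2Pn^2\exp(-P^{2\delta}/(2j))$. This probability tends to zero as $j\to\infty$.

Assume that $N\le n$ and that the bound on the exponents holds. For $0\le k<N$ we have
\[
\frac{\widetilde y_{1\ldots k}}{\widetilde y_{1\ldots(N-1)}}=\prod_{k<l<N}\frac{M^{(l)}}{R_l}\in D^{-W}\Z .
\]
So the sums $\sum_{k<N}a_k\widetilde y_{1\ldots k}$, with $a_k\in\{0,1\}$, lie in the lattice $\ell\Z$, where $\ell=D^{-W}\widetilde y_{1\ldots(N-1)}$. Let
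\[
X=\sum_{k\ge0}y_{1\ldots k},\qquad X'=\sum_{k\ge0}y_{N+1}\cdots y_{N+k}.
\]
The variable $X$ is a.s.\ finite, and $X'$ has the same distribution because $N$ is a stopping time. By (\ref{eq-close}), the sums above lie in $[0,2X]$, and $\ell\le2X$. Hence they take at most $\min\{2^n,4X/\ell\}$ values. Every point of $S(\by)$ is within $4n4^{-n}X+y_{1\ldots N}X'$ of one of these values. Since $y_N\le2/M_j$, we have $y_{1\ldots N}/\ell\le4D^W/M_j$. Therefore
\[
\Leb(S(\by))\le8n2^{-n}X+32\,XX'D^W/M_j .
\]
This holds with probability tending to one as $j\to\infty$. We have $\log D^W=O(P^{2+4\delta})$ and $\log M_j\ge P^{2+5\delta}$, so the right-hand side tends to zero in probability. The left-hand side does not depend on $j$, and hence it vanishes almost surely. \qed

\subsection{Proof of Corollary~\ref{cor-set}}
The subshift $\Gam$ carries an ergodic measure $\mu$ with $h(\mu)=h_{\rm top}(\Gam)$. Theorem~\ref{main} and Proposition~\ref{prop-ent}(a), applied to $\mu$, give (a) and the lower bound in (b). For the upper bound, fix $\eps\in(0,|\chi|)$. For a.e.\ $\by$ and all large $n$, the image under $\Pi_\by$ of each cylinder of length $n$ has diameter at most $e^{-n(|\chi|-\eps)}$, and at most $e^{n(h_{\rm top}(\Gam)+\eps)}$ of these cylinders meet $\Gam$. Letting $\eps\to0$ gives the claim. \qed

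\section{Open questions}

\noindent{\bf Question 1.} Suppose that (\ref{eq-mod}) holds with some $c\in(\frac12,1)$. Does $\hrw>|\chi|$ imply that $\nu_\by$ is almost surely absolutely continuous? In our example the exponent $\frac12$ comes from the fluctuations of the exponents of the primes, and we do not know whether it is the true threshold.

\medskip

\noindent{\bf Question 2.} The errors in Theorem~\ref{th-sing}(b) are not bounded away from zero, while Theorem~\ref{th-sing}(a) gives no modulus of continuity. If $\log Y$ is bounded and $\mu$ is Bernoulli, is a bound $\Prob(\log Y\in I)\le\log^{-A}(1/|I|)$ for short intervals, with $A$ large, enough for absolute continuity when $\hrw>|\chi|$?

\medskip

\noindent{\bf Question 3.} Does Theorem~\ref{main}(b) hold for purely atomic $\eta$? This case includes deterministic systems with arbitrary ergodic measures. For constant $Y$, contracting maps and Bernoulli $\mu$, the answer is positive by \cite{OA,KK}. Our argument does not apply, since it needs uncountably many translations.

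\end{document}
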